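\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{\large{\bf Cosmological Constant and Noncommutative Spacetime:\\ Vacuum Energy to All Orders in $\theta$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a canonical noncommutative spacetime the cosmological constant has been obtained as an integration constant at zeroth order in $\theta^{\mu\nu}$, assuming a unimodular metric. We show that this mechanism can fail at second order, and we give a replacement in which the vacuum energy is an arbitrary function of $\theta^{\mu\nu}$. On an open set of configurations, the deviation from Einstein's equations with a constant $\Lambda$ is bounded independently of the vacuum energy, and it vanishes when energy is conserved. Every smooth Lorentzian metric occurs locally in this set. For minimally coupled matter we determine exactly which values of $\Lambda$ are allowed. Unimodularity turns out to be neither necessary nor sufficient for $\Lambda$ to be a free parameter. If both invariants of $\theta^{\mu\nu}$ are fixed, all values are allowed for every vacuum energy.
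\end{abstract}

\newpage

The expansion of the universe is accelerating, and the simplest form of dark energy that accounts for this is a cosmological constant. Its measured value raises two problems \cite{Weinberg}. The first is that the zero-point energy of the known fields should curve spacetime far more strongly than is observed. The second is to explain the small value that remains. Unimodular gravity \cite{HT,Unruh} changes the first problem by making $\Lambda$ an integration constant, at the price of a restriction on the metric that has to be postulated.

Calmet \cite{Calmet} proposed that noncommuting coordinates supply this restriction, because the transformations that preserve their algebra also preserve the four-volume \cite{CK1}. Assuming energy conservation, he obtained Einstein's equations with an arbitrary $\Lambda$, up to unspecified terms of order $\theta$. The gravitational action was later computed to second order \cite{CK2}, but the integration constant was again derived only at zeroth order. Exact results are known when a closed two-form enters the action only through $F\wedge F$ \cite{HJV}, and for actions invariant under all volume-preserving diffeomorphisms \cite{HKL}. A noncommutative action has neither property. Matrix models offer a different mechanism, in which the metric is not an independent field \cite{Steinacker}.

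The terms of order $\theta$ matter because they contain the vacuum energy, which is the very quantity that was to be removed. In this letter we keep it to all orders. Our main results are statements (A), (B) and (C) below. The first controls the deviation from Einstein's equations, the second shows that its hypothesis can be met locally on every spacetime, and the third determines the possible values of $\Lambda$.

We start from the algebra
\begin{equation}
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu},
\end{equation}
with $\theta^{\mu\nu}$ constant and invertible, and set $F=\ell^2\theta^{-1}$ for a fixed length $\ell$. By Darboux's theorem, any closed nondegenerate two-form takes this constant value in suitable local coordinates. We may therefore use arbitrary coordinates and require only $dF=0$, a viewpoint familiar from emergent gravity \cite{Yang}. The form $F$ is a background and is not varied. All fields are smooth, the signature is $(-+++)$, and $8\pi G=1$.

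Locally there is an orthonormal frame $e_a$, with coframe $e^a$ and volume form ${\rm vol}=e^0\wedge e^1\wedge e^2\wedge e^3$, in which
\begin{equation}\label{normal}
F=F_1+F_2,\qquad F_1=\alpha\,e^0\wedge e^1,\qquad F_2=\beta\,e^2\wedge e^3,\qquad \alpha,\beta>0 .
\end{equation}
The planes $D_1={\rm span}(e_0,e_1)$ and $D_2={\rm span}(e_2,e_3)$ are uniquely determined and depend smoothly on $g$ and $F$. We write $g=g_1+g_2$ for the corresponding splitting of the metric. Every scalar formed from $g$ and $\theta$ without derivatives is a function of
\begin{equation}
X=\tfrac14F_{\mu\nu}F^{\mu\nu}=\tfrac12(\beta^2-\alpha^2),\qquad
Y=\frac{\sqrt{\det F}}{\sqrt{-g}}=\alpha\beta .
\end{equation}
For example, $\theta_{\mu\nu}\theta^{\mu\nu}=-4\ell^4X/Y^2$. The transformations $\xi^\mu=\theta^{\mu\nu}\partial_\nu f$ used in \cite{Calmet} contain one free function, whereas volume-preserving transformations contain three. Both $X$ and $Y$ are scalars under them. The symmetry therefore does not fix $\sqrt{-g}$, and it allows the action
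\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\Big(\tfrac12R-U(X,Y)\Big)+S' .
\end{equation}
Here $U$ is an arbitrary smooth function, the vacuum energy to all orders in $\theta$. The term $S'$ contains the matter fields and all derivative corrections, and we denote its stress tensor by $T_{\mu\nu}$.

Loops do generate a dependence on $X$. Take a massive scalar with the allowed kinetic tensor $K^{\mu\nu}=g^{\mu\nu}+\zeta\ell^{-4}\theta^{\mu\tau}\theta^\nu{}_\tau$. On a constant background, a linear change of the loop momentum shows that its vacuum Lagrangian is proportional to $(-\det K^{\mu\nu})^{-1/2}$. Its usual zero-point energy is thus divided by $(1-\zeta/\alpha^2)(1+\zeta/\beta^2)$.

We treat three versions of the theory together:
\begin{itemize}
\item[(i)] The metric is unrestricted.
\item[(ii)] $Y=Y_0$ is imposed. This is the unimodular theory of \cite{Calmet}.
\item[(iii)] Both $X=X_0$ and $Y=Y_0$ are imposed, so that the commutator has the same form in a suitable inertial frame at every point. For $X_0=0$ and $Y_0=1$ these are the quantum conditions of Doplicher, Fredenhagen and Roberts \cite{DFR}, read as conditions on the metric.
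\end{itemize}
We add the constraints to $U$ with Lagrange multipliers, and call the $X$ and $Y$ derivatives of the sum $\chi$ and $\lambda$. Thus $\chi=U_X$ in (i) and (ii), $\lambda=U_Y$ in (i), and otherwise they are independent fields. Using $\delta X=\frac12F_{\mu\tau}F_\nu{}^\tau\delta g^{\mu\nu}$ and $\delta Y=\frac12Yg_{\mu\nu}\delta g^{\mu\nu}$, we find the equations of motion
\begin{equation}\label{eom}
G_{\mu\nu}+\rho\,g_{\mu\nu}-\chi F_{\mu\tau}F_\nu{}^\tau=T_{\mu\nu},\qquad \rho=U-Y\lambda .
\end{equation}
In all three versions $dU=\chi\,dX+\lambda\,dY$ along spacetime, so that
\begin{equation}\label{drho}
d\rho=\chi\,dX-Y\,d\lambda .
\end{equation}

The tensor $F_{\mu\tau}F_\nu{}^\tau=(-\alpha^2g_1+\beta^2g_2)_{\mu\nu}$ is never proportional to $g_{\mu\nu}$. Hence the vacuum energy drops out of the trace-free equations only where $\chi=0$. For $U=\rho_0+c_0\theta_{\mu\nu}\theta^{\mu\nu}$ with $c_0\neq0$, the derivative $U_X$ has no zero. With $T_{\mu\nu}=0$ the unimodular theory then has no Einstein metric among its solutions, not even Minkowski or de Sitter space. The zeroth-order argument therefore does not extend automatically.

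We need the consequence of the Bianchi identity for (\ref{eom}). Let $H=\lambda F+\chi\,{*F}$, where ${*F}=\beta\,e^0\wedge e^1-\alpha\,e^2\wedge e^3$. A change of $F$ changes the vacuum term of the action by $-\int\delta F\wedge H$. This term is invariant when $g$, $F$ and the multipliers are all transported along a compactly supported vector field $\xi$, for which $\delta F=d(i_\xi F)$. The multipliers contribute nothing when the constraints hold. Integrating by parts and using (\ref{eom}) together with $\nabla^\mu G_{\mu\nu}=0$, we obtain
\begin{equation}\label{dH}
dH=J,\qquad i_\xi F\wedge J=\xi^\nu\nabla^\mu T_{\mu\nu}\,{\rm vol}\quad\hbox{for all }\xi .
\end{equation}
Since $F$ is invertible, the three-form $J$ is determined algebraically by $\nabla^\mu T_{\mu\nu}$.

For $J=0$ these are the equations of nonlinear electrodynamics. Smoli\'c \cite{Smolic} showed that such a field has vanishing stress tensor exactly when $\chi=\rho=0$. He gave examples on Minkowski space and on black holes, the latter all with $Y=0$, which is excluded here. We need to know two further things: whether the equations can force $\chi=0$, and whether a suitable $F$ with $Y\neq0$ exists on a general spacetime.

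Both questions depend on the twisting of the planes $D_i$. With $P_i$ the projection onto $D_i$, define the frame-independent quantities
\begin{equation}
V_1=\frac1\beta P_1[e_2,e_3],\qquad V_2=\frac1\alpha P_2[e_0,e_1],\qquad N_i=F\big(V_i,[V_2,V_1]\big).
\end{equation}
Let $\Omega$ be a compact coordinate box or a slab $[t_0,t_1]\times\mathbb T^3$, and let $\|\cdot\|_k$ be the $C^k$ norm on it. We call a pair $(g,F)$ with $dF=0$ {\it rigid} on $\Omega$ if $N_1N_2$ vanishes nowhere and the only closed forms $uF_1+vF_2$ on $\Omega$ are the constant multiples of $F$. This property makes no reference to the action. Closed forms of this type are the conservation laws of a hyperbolic exterior differential system \cite{BGH}, and we analyse them by the standard method of prolongation.

\medskip\noindent
{\bf (A)} {\it Every rigid pair has a $C^4$ neighbourhood ${\cal N}$ consisting of rigid pairs, and a constant $C$, with the following property. For every $U$ and $S'$, and in each version of the theory, any solution of (\ref{eom}) with $(g,F)\in{\cal N}$ satisfies
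\begin{equation}\label{main}
\big\|G_{\mu\nu}+\Lambda g_{\mu\nu}-T_{\mu\nu}\big\|_0\le C\,\big\|\nabla^\mu T_{\mu\nu}\big\|_3
\end{equation}
for some constant $\Lambda$. Neither ${\cal N}$ nor $C$ depends on $U$ or $S'$. In particular, if $T_{\mu\nu}$ is conserved, Einstein's equations hold exactly.}

\medskip
To prove this, write $H=uF_1+vF_2$, so that
\begin{equation}\label{uv}
u=\lambda+\chi\frac\beta\alpha,\qquad v=\lambda-\chi\frac\alpha\beta,\qquad w\equiv u-v=\chi\,\frac{\alpha^2+\beta^2}{\alpha\beta}.
\end{equation}
For $Z\in D_2$ we have $dF_2(e_0,e_1,Z)=-F_2([e_0,e_1],Z)$, and similarly with the two planes exchanged. Since $dF_1=-dF_2$, the components of $dH$ are
\begin{equation}\label{comp}
\begin{aligned}
dH(e_0,e_1,Z)&=\alpha\,\big(Zu+wF(V_2,Z)\big),&& Z\in D_2,\\
dH(e_2,e_3,Z)&=\beta\,\big(Zv-wF(V_1,Z)\big),&& Z\in D_1 .
\end{aligned}
\end{equation}
Because $N_i\neq0$, the $V_i$ do not vanish. Let $W_i\in D_i$ be orthogonal to $V_i$ in a fixed auxiliary Riemannian metric, with $F(V_i,W_i)=1$. We write $\doteq$ for equality up to terms linear in $J$ and its derivatives. The equation $dH=J$ becomes
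\begin{equation}\label{first}
V_2u\doteq0,\qquad W_2u\doteq-w,\qquad V_1v\doteq0,\qquad W_1v\doteq w .
\end{equation}
Set $p=V_1u$, $q_1=W_1u$, $q_2=W_2v$ and $\Phi=(u,v,p,q_1,q_2)$. Call a quantity {\it known} if it is $\doteq$ a linear combination of the components of $\Phi$, with coefficients determined by $(g,F)$. We claim that all first derivatives of $\Phi$ are known.

By the definition of $V_1$, we have $[V_2,W_2]=V_1+r'V_2+rW_2$ for some functions $r,r'$. Applying this to $u$ gives $V_2v\doteq p-rw$. Thus all first derivatives of $u$, $v$ and $w$ are known, including those along commutators of frame fields. Commuting derivatives gives
\begin{equation}
\begin{aligned}
V_2p&\doteq[V_2,V_1]u, & W_2p&\doteq[W_2,V_1]u-V_1w,\\
V_1p&\doteq[V_1,V_2]v+V_1(rw), & W_1p&\doteq[W_1,V_2]v+V_2w+W_1(rw),\\
V_2q_1&\doteq[V_2,W_1]u, & W_2q_1&\doteq[W_2,W_1]u-W_1w,\\
V_1q_2&\doteq[V_1,W_2]v, & W_1q_2&\doteq[W_1,W_2]v+W_2w,\\
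V_1q_1&=[V_1,W_1]u+W_1p, & V_2q_2&\doteq[V_2,W_2]v+W_2(p-rw).
\end{aligned}
\end{equation}
Read in order, these ten quantities are known, and only $W_1q_1$ and $W_2q_2$ remain. The coefficient of $W_i$ in $[V_2,V_1]$ is $N_i$. Up to multiples of $p$ and $w$ we therefore have $V_2p\doteq N_1q_1$ and $V_1p\doteq-N_2q_2$. Now consider
\begin{equation}
W_1(V_2p)=V_2(W_1p)+[W_1,V_2]p,\qquad W_2(V_1p)=V_1(W_2p)+[W_2,V_1]p .
\end{equation}
The right-hand sides are known, because $V_1\Phi$, $V_2\Phi$ and $dp$ are. The left-hand sides equal $N_1W_1q_1$ and $-N_2W_2q_2$ plus known terms. This proves the claim, and we have a closed system
\begin{equation}\label{closed}
d\Phi=\Gamma\Phi+L(J).
\end{equation}
We differentiated (\ref{first}) at most three times. Hence $L$ is a linear differential operator of order at most three, and $\Gamma$ and $L$ depend continuously on $(g,F)$ and their first four derivatives. For $J=0$, a solution is determined by the value of $\Phi$ at one point, so the solution space has finite dimension.

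Fix $x_0\in\Omega$ and subtract a constant multiple of $F$ from $H$ so that $v(x_0)=0$. We claim that
\begin{equation}\label{korn}
\|\Phi\|_0\le C'\|J\|_3
\end{equation}
for all such $u,v$, uniformly on a $C^4$ neighbourhood of the rigid pair. Otherwise there are pairs converging to it in $C^4$, and corresponding $\Phi_n$ with $\|\Phi_n\|_0=1$ and $\|J_n\|_3\to0$. By (\ref{closed}) the derivatives of the $\Phi_n$ are bounded, so a subsequence converges uniformly, and by (\ref{closed}) again it converges in $C^1$. The limit has norm one and solves $d\Phi=\Gamma\Phi$. It defines a smooth closed form $uF_1+vF_2$ with $v(x_0)=0$. Rigidity gives $u=v=0$ and hence $\Phi=0$, a contradiction.

Taking $J=0$ in (\ref{korn}) shows that nearby pairs are rigid. For a solution of (\ref{eom}), equations (\ref{uv}), (\ref{closed}) and (\ref{korn}) bound $\chi$ and $d\lambda$ by a multiple of $\|J\|_3$, and (\ref{drho}) then bounds $d\rho$. Setting $\Lambda=\rho(x_0)$ in (\ref{eom}) gives (\ref{main}). The function $U$ has entered none of the constants, and (A) is proved.

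We next show that rigidity places no local restriction on the metric, even when both invariants are prescribed.

\medskip\noindent
{\bf (B)} {\it Fix constants $X_0$ and $Y_0>0$. Around each point of any smooth Lorentzian spacetime there are a box $\Omega$ and a closed form $F$ with $X=X_0$ and $Y=Y_0$ such that $(g,F)$ is rigid. The same holds on a whole slab $[0,t_1]\times\mathbb T^3$, of any size, for every Friedmann metric $a(t)^2\eta_{\mu\nu}$ with $a>0$ and for all metrics in a $C^\infty$ neighbourhood of it.}

\medskip
We treat flat space, then Friedmann metrics, and then perturbations. Let $\alpha,\beta$ correspond to $X_0,Y_0$. Choose a constant $b>\beta$ and define positive numbers $\sigma,\gamma,s,c$ by
\begin{equation}\label{par}
\sigma^2=\frac{b^2-\beta^2}{b^2+\alpha^2},\qquad \gamma^2=\frac1{1-\sigma^2},\qquad s\beta=c\,\alpha\sigma,\qquad s^2+c^2=1 .
\end{equation}
For an angle $\varphi(t)$ with $h=\dot\varphi>0$, let $m=\cos\varphi\,\partial_x+\sin\varphi\,\partial_y$ and $n=-\sin\varphi\,\partial_x+\cos\varphi\,\partial_y$. The frame
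\begin{equation}\label{frame}
e_0=\gamma(\partial_t+\sigma n),\quad e_1=c\,\partial_z+s\,m,\quad e_2=-s\,\partial_z+c\,m,\quad e_3=\gamma(\sigma\partial_t+n)
\end{equation}
is orthonormal for $\eta$. Substituting its coframe into (\ref{normal}) and using (\ref{par}) gives
\begin{equation}\label{example}
F=b\,dx\wedge dy+dt\wedge\Big(\frac{\alpha\beta}b\,dz+\gamma(\alpha s+\beta\sigma c)(\cos\varphi\,dx+\sin\varphi\,dy)\Big).
\end{equation}
This form is closed and has the required invariants. With $n=\gamma(e_3-\sigma e_0)$ and $m=se_1+ce_2$, the brackets we need are
\begin{equation}\label{br}
[e_0,e_1]=\gamma sh\,n,\quad [e_2,e_3]=-\gamma\sigma ch\,n,\quad [e_0,e_3]=-h\,m,\quad [e_1,e_2]=0 .
\end{equation}
Thus $V_1=\gamma^2\sigma^2ch\,e_0/\beta$ and $V_2=\gamma^2sh\,e_3/\alpha$. Since $F(e_0,m)=s\alpha$ and $F(e_3,m)=-c\beta$, both $N_i$ are nonzero. With $\kappa=\gamma^2\sigma$, equation (\ref{comp}) says that $uF_1+vF_2$ is closed exactly when
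\begin{equation}\label{flat}
e_3u=0,\qquad e_2u=\kappa ch\,w,\qquad e_0v=0,\qquad e_1v=\kappa sh\,w .
\end{equation}
If $w=0$, these equations make $u=v$ constant.

Now take $\varphi=e^t$, so that $h=\dot h=\varphi$, and suppose that (\ref{flat}) has a solution with $w\not\equiv0$ on some box. The complex functions $w$ arising from solutions form a finite-dimensional space, on which $\partial_x,\partial_y,\partial_z$ act as commuting operators. It therefore contains a common eigenvector $w=e^{{\bf k}\cdot{\bf x}}\hat w(t)$ with $\hat w\not\equiv0$. From (\ref{flat}) and $[e_1,e_2]=0$ we get $e_1e_2w=\kappa h(ce_1-se_2)w=\kappa h\,\partial_zw$. With $k_m=k_x\cos\varphi+k_y\sin\varphi$, this means that
\begin{equation}
(ck_z+sk_m)(-sk_z+ck_m)=\kappa\varphi k_z
\end{equation}
on an interval of $\varphi$, and hence for all $\varphi$ by analyticity. The left-hand side is periodic, so $k_z=0$. Then $k_m\equiv0$, and so ${\bf k}=0$.

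It remains to exclude $w=w(t)$. In this case the spatial derivatives of $(u,v)$ are solutions with $w=0$, so $u$ and $v$ have the same constant spatial gradient ${\bf l}$. Let $l_m,l_n$ be its components along $m,n$. The second and fourth equations in (\ref{flat}) give $l_m=\kappa hw$. The first and third give $\dot w=(\sigma-1/\sigma)l_n=-l_n/\kappa$. Differentiating $l_m=\kappa hw$ and using $\dot l_m=hl_n$, we find $l_m=2\varphi l_n$. Periodicity again forces $l_m=l_n=0$, so $w=0$. This contradiction shows that the flat example is rigid on every box.

For the metric $a(t)^2\eta$, replace $\alpha,\beta$ in (\ref{par})--(\ref{example}) by $a^2\alpha,a^2\beta$, with a constant $b>\beta\max a^2$. The form (\ref{example}) is still closed, and its invariants in the Friedmann metric are $X_0,Y_0$. The planes $D_i$ are conformally invariant, so we can keep the frame (\ref{frame}). Choose $\varphi=e^{t/\epsilon}$, for which $h\ge1/\epsilon$ and $|d(1/h)/dt|\le1$ on the slab. The time dependence of $\sigma,s,c$ adds terms to (\ref{br}) whose frame components are independent of $\epsilon$. Hence $V_1$ and $V_2$ are nonzero multiples of $e_0+r_1e_1/h$ and $e_3+r_2e_2/h$, with fixed smooth functions $r_i(t)$. The bracket of these two fields is $-hm+{\cal O}(1)$, so $N_1N_2\neq0$ on the whole slab for small $\epsilon$.

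On a box of side $\epsilon$ adjacent to $t=0$, rescale the coordinates by $1/\epsilon$ and both $g$ and $F$ by $1/\epsilon^2$. As $\epsilon\to0$ the pair converges smoothly to a flat example. By (A) it is rigid on this box for small $\epsilon$. A closed form $uF_1+vF_2$ on the slab is then a constant multiple of $F$ on the box, and by (\ref{closed}) it is so everywhere. The Friedmann example is therefore rigid.

To perturb the metric we use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{Hamilton}: a smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Smooth tensor fields on the slab form such spaces, and nonlinear differential operators are smooth tame maps. The idea of using a moving frame to make the linearized problem diagonal and hyperbolic comes from DeTurck and Yang \cite{DY}.

Let $(\bar g,\bar F)$ be one of the examples above. For a metric $g$ and a one-form $A$ near $(\bar g,0)$, let ${\cal P}(g,A)=(g,X,Y)$, with the invariants evaluated on $F=\bar F+dA$. Choose the frame in (\ref{normal}) by projecting the background vectors $e_0,e_3$ onto $D_1,D_2$, normalizing, and completing. It is then a smooth pointwise function of $g$ and $F$. At fixed $g$,
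\begin{equation}
\delta X=-\alpha\,\delta F_{01}+\beta\,\delta F_{23},\qquad \delta Y=\beta\,\delta F_{01}+\alpha\,\delta F_{23}.
\end{equation}
Prescribing $\delta{\cal P}$ thus amounts to prescribing $\delta g$ and the two frame components $\delta F_{01}$ and $\delta F_{23}$. For $\delta A=f_1e^1+f_2e^2$ these are
\begin{equation}\label{lin}
\delta F_{01}=e_0f_1-\delta A([e_0,e_1]),\qquad \delta F_{23}=-e_3f_2-\delta A([e_2,e_3]).
\end{equation}
Because $\sigma>0$, both $e_0$ and $e_3$ are transverse to the slices of constant $t$, and this persists nearby. After division by $dt(e_0)$ and $-dt(e_3)$, the system (\ref{lin}) takes the form
\begin{equation}
\partial_tf_i+{\bf B}_i\cdot\nabla f_i+\sum_jM_{ij}f_j=\psi_i,\qquad i=1,2 .
\end{equation}
This linear transport system has a unique smooth solution on the slab with zero initial data, and the solution depends continuously on ${\bf B},M,\psi$. Differentiating the system, integrating along characteristics, and applying the interpolation and Gronwall inequalities gives the usual estimate
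\begin{equation}
\|f\|_k\le C_k\Big(\|\psi\|_k+\big(\|{\bf B}\|_k+\|M\|_k\big)\|\psi\|_1\Big),\qquad k\ge1,
\end{equation}
for ${\bf B}$ and $M$ bounded in $C^1$. The solution operator is therefore tame. A tame family of inverses of a smooth tame family of linear maps is smooth tame \cite[Theorem II.3.1.1]{Hamilton}, so the Nash--Moser theorem applies. We apply it to ${\cal P}$ restricted to the open set on which the pair is rigid. Its image contains $(g,X_0,Y_0)$ for all $g$ near $\bar g$, which proves the statement about slabs.

Finally, let $g$ be arbitrary, and choose coordinates centred at the given point with $g_{\mu\nu}(0)=\eta_{\mu\nu}$. The metrics $g_{\mu\nu}(\epsilon x)$ converge smoothly to $\eta_{\mu\nu}$ on compact sets. With a fixed cutoff function, extend them from the box $[-1,1]^4$ to metrics on a slab that also converge to $\eta$. The preceding argument, with rigidity required on the box, supplies $F$ for small $\epsilon$. Undoing the scaling multiplies $g$ and $F$ by the same constant, which preserves $X$, $Y$ and rigidity. This completes the proof of (B).

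We can now determine the possible cosmological constants. Let ${\cal L}$ be the set of values of $U-Y\lambda$ compatible with $\chi=0$. In the three versions,
\begin{equation}\label{L}
\begin{aligned}
&\hbox{(i)} &&{\cal L}=\{U-YU_Y:\ U_X=0\},\\
&\hbox{(ii)} &&{\cal L}=\mathbb R\ \hbox{ if }U_X(\cdot,Y_0)\hbox{ has a zero, and }{\cal L}=\emptyset\hbox{ otherwise},\\
&\hbox{(iii)} &&{\cal L}=\mathbb R\ \hbox{ for every }U .
\end{aligned}
\end{equation}

\medskip\noindent
{\bf (C)} {\it Let $S'$ be a generally covariant matter action independent of $\theta$, and let $U$ be arbitrary. A solution of the matter equations and of $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$ is locally a solution of the noncommutative theory, in suitable coordinates, if and only if $\Lambda\in{\cal L}$. These coordinates can be chosen so that every $C^4$-nearby solution of the noncommutative theory also obeys Einstein's equations exactly, with some cosmological constant in ${\cal L}$.}

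\medskip
Indeed, if both sets of equations hold, the trace-free part of their difference gives $\chi=0$, and then $\rho=\Lambda$. Conversely, given $\Lambda\in{\cal L}$, choose constant values of $X$, $Y$ and the multipliers for which $\chi=0$ and $\rho=\Lambda$. Statement (B) provides a rigid $F$ with these invariants, and (\ref{eom}) is satisfied. Darboux coordinates make $\theta^{\mu\nu}$ the prescribed constant matrix. The last assertion follows from (A), since the matter equations imply $\nabla^\mu T_{\mu\nu}=0$. For the perturbed Friedmann universes of (B) the conclusion holds on the whole slab, covered by Darboux charts.

The Einstein solutions thus contain an open subset of the space of solutions. Within it, $\chi=0$ is a consequence of the field equations and does not have to be imposed.

Version (i) bears on the objection \cite{Weinberg} that unimodularity is a choice, since it places no restriction on the metric. In this version $\chi=Y\partial_X(U/Y)$ and $\rho=-Y^2\partial_Y(U/Y)$. At a nondegenerate critical point of $U/Y$, the map $(X,Y)\mapsto(\chi,\rho)$ is a local diffeomorphism onto a neighbourhood of the origin. Then ${\cal L}$ contains an interval around zero, however large $U$ is. Such a critical point survives all $C^2$-small changes of $U$, so its existence is not a fine-tuning. For example, the parity-even vacuum energy through fourth order in $\theta$ is
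\begin{equation}
U=\rho_0+c_1\frac X{Y^2}+c_2\frac{X^2}{Y^4}+\frac{c_3}{Y^2}.
\end{equation}
For $c_2\neq0$ it gives $\Lambda=\rho_0-c_1^2/(4c_2)+3c_3/Y^2$, with $Y>0$ an integration constant. This passes through zero whenever $c_3$ and $\rho_0-c_1^2/(4c_2)$ have opposite signs. The combination $U-YU_Y$ is the one familiar from the self-tuning vacuum variable of Klinkhamer and Volovik \cite{KV}. Here that variable is supplied by $\theta^{\mu\nu}$.

If $S'$ contains $\theta$-dependent derivative terms, (A) remains valid, and one can still exhibit a continuous family of exact vacua. Let $S'$ be any smooth, local, covariant functional of $g$ and $F$, of finite derivative order, whose Lagrangian vanishes for constant $g$ and $F$. Take the product of a Lorentzian and a Riemannian surface, both of Gaussian curvature $\Lambda$, and let $F$ be (\ref{normal}) with constant $\alpha,\beta$ and with $D_i$ tangent to the factors. Then $G_{\mu\nu}=-\Lambda g_{\mu\nu}$. By symmetry $T=\tau_1g_1+\tau_2g_2$, where the $\tau_i(\alpha,\beta,\Lambda)$ are smooth and vanish identically at $\Lambda=0$. Equation (\ref{eom}) reduces to
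\begin{equation}
\rho+\chi\alpha^2=\Lambda+\tau_1,\qquad \rho-\chi\beta^2=\Lambda+\tau_2 .
\end{equation}
In version (iii) these are linear equations for the multipliers, solvable for every $\Lambda$. In versions (i) and (ii) the implicit function theorem solves them for all small $\Lambda$, provided that $U/Y$, respectively $U(\cdot,Y_0)$, has a nondegenerate critical point. Flat space and the neighbouring Nariai and anti-Nariai spaces are then exact solutions with no adjustment of the couplings.

These results have definite limits. For a general metric (B) is local. There are solutions that are not rigid, the product vacua among them, and we have not shown that cosmological evolution selects the rigid ones. The openness in (A) refers to solutions on a spacetime region and is not a theorem about the Cauchy problem, which is delicate for degenerate vacua of nonlinear electrodynamics \cite{EP}. When $S'$ depends on $\theta$, (\ref{main}) is an a priori bound, and we have not proved that rigid solutions exist for every such $S'$. As for the second cosmological constant problem, nothing here selects a value in ${\cal L}$, and the fluctuation estimate of \cite{Calmet,Ahmed} remains heuristic.

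To summarize, the vacuum energy on a canonical noncommutative spacetime depends on two invariants, and unimodularity removes only one of them. For rigid configurations the Bianchi identity eliminates the stress due to the other. Under the assumption of energy conservation already made in \cite{Calmet}, Einstein's equations then hold with a constant $\Lambda$ and with no remainder in $\theta$. Rigid configurations exist locally over every metric, and for minimally coupled matter the allowed values of $\Lambda$ are exactly those in (\ref{L}).

\end{document}
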